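\documentclass[a4paper,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
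\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Toric fibers and Mori dream morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth projective morphism need not be a Mori dream morphism even when all of its fibers are toric. For every linear action of a group generated by additive subgroups, we construct a smooth toric degeneration of $\P^1\times\P^{N}$ whose relative anticanonical ring can be finitely generated only if the ring of invariants is. This gives counterexamples over every algebraically closed field, and the same construction gives one over $\Spec\Z$. Over $\C$, we give a counterexample whose fibers are toric surfaces. We also prove that a smooth projective degeneration of a product of projective spaces need not be a Mori dream space.
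\end{abstract}

\maketitle

\section{Introduction}

The Mori dream spaces of Hu--Keel are the $\Q$-factorial projective varieties with finitely generated Cox ring \cite[Proposition 2.9]{HK}. Their relative counterparts are the Mori dream morphisms of Ohta \cite{Ohta}, see Definition \ref{def:mdm}. Smooth projective toric varieties are the simplest Mori dream spaces. They are of Fano type, and over $\C$ the Fano type property implies finite generation of Cox rings in both the absolute and the relative setting \cite{BCHM}.

It is natural to ask how far these properties of a morphism are determined by its fibers. Choi--Li--Zhou ask whether a Zariski dense set of fibers of Fano type forces a family to be of Fano type over some open subset of the base, and they ask the same for the Mori dream property \cite[Questions 1.1 and 3.2]{CLZ}. Lee--Nagaoka \cite{LN} answer the second question negatively, with a family whose geometric generic fiber is not a Mori dream space. In the positive direction, both properties do pass to the family over an open subset if they hold for very general fibers \cite[Theorem 1.2]{CLZ}, \cite[Theorem 1.2]{LN}.

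All of these statements allow the base to be shrunk. For degenerations, however, the fibers that are removed are the ones of interest. This leads to the following question, in which the hypothesis is imposed at every point.

\begin{question}\label{que}
Let $f\colon X\to T$ be a smooth projective morphism to a smooth curve. Suppose that every geometric fiber of $f$, including the generic one, is of Fano type. Is $f$ a Mori dream morphism near each point of $T$? Is at least its relative anticanonical ring finitely generated?
\end{question}

We answer both parts of Question \ref{que} negatively, in every characteristic and with toric fibers. Our main result turns counterexamples to Hilbert's fourteenth problem into such families.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field, and let $G\subset\GL_n$ be a subgroup generated by the images of finitely many homomorphisms $\Ga\to\GL_n$. There is a smooth projective morphism $f\colon X\to\A^1_k$ with the following properties.
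\begin{enumerate}[(1)]
\item Over $\A^1\setminus\{0\}$, the morphism $f$ is the trivial family with fiber $\P^1\times\P^{n+1}$. The fiber $X_0$ is toric.
\item Suppose that $k[v_1,\dots,v_n]^G$ is not finitely generated. Then, over every neighborhood of $0$, the algebra $\bigoplus_{l\ge0}f_*\OO_X(-lK_X)$ is not finitely generated and $f$ is not a Mori dream morphism. This remains true after any dominant base change from a smooth curve whose image contains $0$.
\end{enumerate}
For every $k$, there is a group $G\subset\GL_{18}$ to which (2) applies.
\end{theorem}

We complement Theorem \ref{thm:main} with three further counterexamples. Proposition \ref{prop:integers} gives a smooth projective scheme over $\Z$ with toric fibers and generic fiber $\P^1\times\P^{19}$, whose anticanonical ring is not finitely generated. Proposition \ref{prop:surfaces} gives a smooth family of complex toric surfaces which is not a Mori dream morphism. Proposition \ref{prop:limit} gives a smooth projective degeneration of $\P^1\times\P^1\times\P^N$ which is not a Mori dream space. Thus the Mori dream property does not pass to smooth limits of toric Fano manifolds.

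We do not settle \cite[Question 1.1]{CLZ}. Our families become trivial after one point of the base is removed. They show that shrinking cannot be omitted from that question, nor from the positive theorems quoted above.

Several earlier results are related to ours. For families of $\Q$-factorial terminal Fano varieties, the movable cone is constant \cite{dFH}, although the nef cone can jump \cite{Tot12}. Singh showed that $F$-regularity does not deform \cite{Singh}, which is a local analogue of the failure of the Fano type property here. Sturmfels--Xu study degenerations of Cox rings in cases where they are finitely generated \cite{SX}. Projective bundles over toric varieties which are not Mori dream spaces were found by Gonz\'alez--Hering--Payne--S\"u\ss\ \cite{GHPS}. The non-finitely generated rings that we start from are not new: they are due to Nagata, Mukai and Totaro \cite{Nagata,Mukai,Tot08}, and to Gonz\'alez--Karu \cite{GK}, following Goto--Nishida--Watanabe \cite{GNW}. What we add is their realization in smooth families with toric fibers.

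Let us outline the proof of Theorem \ref{thm:main}. We modify the trivial vector bundle on $\P^1\times\A^1$ along the fiber $t=0$, using a curve in $G$ whose coefficients have poles at $t=0$. Twisting a group action by negative powers of an extra variable is a device familiar from Kuroda's work on Hilbert's fourteenth problem, see \cite{Kuroda}. Since vector bundles on $\P^1$ split, the projectivization has toric fibers. The curve is chosen to pass through the identity several times, once in the direction of each generating subgroup. Proposition \ref{prop:leading} shows that this forces the leading coefficients of certain anticanonical sections to be invariant. Hence a Veronese subring of the ring of invariants is a quotient of the degree zero part of the anticanonical ring for a suitable grading.

Section \ref{sec:prelim} contains the facts that we need on section rings, vector bundles and Nagata's action. The family is constructed in Section \ref{sec:main}, where we also give the three further counterexamples and prove Theorem \ref{thm:main}.

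\section{Preliminaries}\label{sec:prelim}

\subsection{Mori dream morphisms and section rings}
Let $f\colon X\to T$ be a projective morphism of normal quasi-projective varieties with $f_*\OO_X=\OO_T$. A Cartier divisor $D$ is \emph{$f$-movable} if $f^*f_*\OO_X(D)\to\OO_X(D)$ is surjective outside a subset of codimension at least two. The classes of such divisors generate the cone $\Mov(X/T)$. We use the following definition from \cite[Definition 3.1]{Ohta} over any field, as is done in \cite{LN}.

\begin{definition}\label{def:mdm}
We call $f$ a \emph{Mori dream morphism} if
\begin{enumerate}[(1)]
\item $X$ is $\Q$-factorial;
\item $\Pic(X/T)_\Q=N^1(X/T)_\Q$;
\item finitely many $f$-semiample classes generate $\Nef(X/T)$;
\item $\Mov(X/T)$ is the union of the cones $\Nef(X_i/T)$ of finitely many small $\Q$-factorial modifications $X\dashrightarrow X_i$ over $T$, each of which satisfies (1)--(3).
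\end{enumerate}
\end{definition}

We write $R(X,D)=\bigoplus_{l\ge0}H^0(X,\OO_X(lD))$. The next two lemmas are standard.

\begin{lemma}\label{lem:graded}
Let $A$ be a noetherian ring, and let $R$ be a graded $A$-algebra, with $A$ in degree zero.
\begin{enumerate}[(1)]
\item If $R$ is $\Z$-graded and finitely generated, then $R_0$ is finitely generated.
\item If $R$ is a $\Z_{\ge0}$-graded domain and $R^{(s)}=\bigoplus_lR_{sl}$ is finitely generated for some $s>0$, then $R$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose homogeneous generators of $R$. By Gordan's lemma, the monomials of degree zero in these generators form a finitely generated monoid. For (2), let $M_j=\bigoplus_lR_{sl+j}$ for $0<j<s$. If $0\ne h\in M_j$, then multiplication by $h^{s-1}$ identifies $M_j$ with an ideal of the noetherian ring $R^{(s)}$. Thus $R$ is a finite $R^{(s)}$-module.
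\end{proof}

\begin{lemma}\label{lem:movable}
If $f\colon X\to T$ is a Mori dream morphism and $D$ is $f$-movable, then $\bigoplus_{l\ge0}f_*\OO_X(lD)$ is a finitely generated $\OO_T$-algebra.
\end{lemma}

\begin{proof}
By condition (4), the strict transform of $D$ is relatively nef on some $X_i$. By conditions (2) and (3), it is relatively semiample. Since $X\dashrightarrow X_i$ is small, a Veronese subalgebra of $\bigoplus_l f_*\OO_X(lD)$ is finitely generated. Apply Lemma \ref{lem:graded}(2) over affine open subsets of $T$.
\end{proof}

\subsection{Vector bundles on a relative projective line}
Let $A$ be a principal ideal domain with fraction field $K$, and let $t\in A$ be a prime element. Let $x$ be the affine coordinate of $\P^1_A$, and let $\xi$ be the generic point of the fiber $t=0$. Then $\OO_\xi=A[x]_{(t)}$, and
\begin{equation}\label{eq:gauss}
A[t^{-1}][x]\cap\OO_\xi=A[x].
\end{equation}

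\begin{lemma}\label{lem:lattice}
Let $M$ be a free $A$-module of finite rank, and let $\Lambda\subset M\otimes_AK(x)$ be a free $\OO_\xi$-submodule of the same rank. There is a vector bundle $\EE$ on $\P^1_A$ which equals $M\otimes\OO$ away from $t=0$ and has stalk $\Lambda$ at $\xi$. For $d,e\ge0$,
\[
H^0\bigl(\P^1_A,(\Sym^d\EE)(e)\bigr)
=\bigl\{F\in A[t^{-1}][x]\otimes_A\Sym^dM\ \big|\ \deg_xF\le e,\ F\in\Sym^d\Lambda\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\EE$ be the sheaf of rational sections of $M\otimes\OO$ which lie in $\Lambda$ at $\xi$ and are regular at every other point of codimension one. For large $s$ it lies between $t^sM\otimes\OO$ and $t^{-s}M\otimes\OO$, so it is coherent. It is defined by conditions in codimension one, so it is reflexive. A reflexive sheaf on a regular scheme of dimension two is locally free. Finally, a rational section of the vector bundle $(\Sym^d\EE)(e\cdot\infty)$ is regular if and only if it is regular in codimension one. This gives the formula.
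\end{proof}

\subsection{Nagata's action}\label{subsec:nagata}
Let $k$ be a field. We call a pencil of plane cubics over $k$ \emph{good} if it has nine distinct $k$-rational base points, all of its geometric members are integral, and one of them is smooth. The non-integral cubics form a closed subset of codimension two in the space of cubics. Hence a general pencil over an algebraically closed field is good. The pencil through eight sufficiently general points of $\P^2(\Q)$ is good over $\Q$.

Represent the base points of a good pencil by vectors $P_1,\dots,P_9\in k^3$, and let $Y$ be the blow-up of $\P^2$ at these points. Write $h$ for the class of a line and $E_1,\dots,E_9$ for the exceptional curves. The vector group
\[
G=\Bigl\{b\in\Ga^9\ \Big|\ \sum b_iP_i=0\Bigr\}\simeq\Ga^6
\]
acts linearly on $k[v]=k[p_1,\dots,p_9,q_1,\dots,q_9]$ by $p_i\mapsto p_i$ and $q_i\mapsto q_i+b_ip_i$. Invariants are always taken for the group scheme. We grade $k[v]$ by $\Z^{10}$, using the total degree in the variables $q_i$ and the degree in each pair $(p_i,q_i)$. The following lemma comes from \cite{Nagata,Mukai,Tot08}. We recall its proof in the form that we use.

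\begin{lemma}\label{lem:nagata}
The following statements hold.
\begin{enumerate}[(1)]
\item The ring $k[v]^G$ is a graded subring of $k[v]$ isomorphic to $\Cox(Y)$. Its piece of degree $(d;d-\mu_1,\dots,d-\mu_9)$ is $H^0(Y,dh-\sum\mu_iE_i)$.
\item The surface $Y$ contains infinitely many $(-1)$-curves. Let $s_C\in k[v]^G$ be the equation of such a curve $C$. A $k$-subalgebra of $k[v]^G$ which contains a positive power of every $s_C$ is not finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
After the $p_i$ are inverted, $G$ acts by translations on the coordinates $q_i/p_i$. The invariants are then $k[p_1^{\pm1},\dots,p_9^{\pm1}][W_1,W_2,W_3]$, where $W=\sum_i(q_i/p_i)P_i$. Let $\varphi$ be a ternary form of degree $d$. Any eight of the $P_i$ span $k^3$, so the order of the pole of $\varphi(W)$ along $p_i=0$ is $d-\operatorname{mult}_{P_i}\varphi$. Therefore $\varphi(W)\prod_ip_i^{d-\mu_i}$ is a polynomial exactly when $\operatorname{mult}_{P_i}\varphi\ge\mu_i$ for all $i$. This proves (1).

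The pencil makes $Y$ an elliptic surface with a section and with irreducible fibers. By the Shioda--Tate formula, its Mordell--Weil group has rank eight. Its infinitely many sections are $(-1)$-curves. They are defined over $k$, because they are rigid and their classes are defined over $k$.

A finitely generated subalgebra of $\Cox(Y)$ is contained in the subalgebra generated by finitely many nonconstant homogeneous elements $h_1,\dots,h_r$. Suppose that it contains $s_C^a$ with $a>0$. Since $s_C^a$ spans its graded piece, it is proportional to a monomial in the $h_j$. Hence the divisor of some $h_j$ has support $C$. This can happen for at most $r$ curves $C$, which proves (2).
\end{proof}

\section{Main results}\label{sec:main}
We first construct a family over an arbitrary principal ideal domain and study its anticanonical sections. We then derive the counterexamples and Theorem \ref{thm:main}.

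\subsection{A smooth degeneration attached to a linear action}

\begin{construction}\label{con:family}
Let $A$ be a principal ideal domain with fraction field $K$, let $t\in A$ be a prime element, and put $k=A/(t)$. Fix an integer $m\ge3$, homomorphisms
\[
u_1,\dots,u_m\colon\mathbb G_{\mathrm a,A}\longrightarrow\GL_{n,A},
\]
and elements $c_1,\dots,c_m\in A$ which are pairwise distinct modulo $t$. Write $v=(v_1,\dots,v_n)$. We denote by $A[v]^G$ the ring of polynomials $Q$ such that $Q(u_i(y)v)=Q(v)$ for all $i$, where $y$ is an indeterminate. We define $k[v]^G$ in the same way.

Put
\[
a_i(x)=(x-c_i)\prod_{j\ne i}(x-c_j)^2,
\qquad
g(x)=u_1\Bigl(\frac{a_1(x)}t\Bigr)\cdots u_m\Bigl(\frac{a_m(x)}t\Bigr).
\]
Then $g(x)\in\GL_n(A[t^{-1}][x])$. For $F\in K(x)[v,z_0,z_1]$, define
\[
F^\sharp(x,v,z_0,w)=F\bigl(x,\ g(x)v,\ z_0,\ xz_0+tw\bigr)\in K(x)[v,z_0,w].
\]
This is an invertible linear change of variables over $K(x)$. Let $M$ be the free $A$-module with basis $v_1,\dots,v_n,z_0,z_1$. Let $\Lambda$ consist of the linear forms $F\in M\otimes K(x)$ for which $F^\sharp$ has coefficients in $\OO_\xi$. Lemma \ref{lem:lattice} gives a vector bundle $\EE$ of rank $n+2$ on $\P^1_A$. We set
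\[
f\colon X=\Proj\Sym\EE\longrightarrow\P^1_A\longrightarrow\Spec A.
\]
\end{construction}

The morphism $f$ is smooth and projective. Over $A[t^{-1}]$ it is the product $\P^1\times\P^{n+1}$. Its fiber $X_0$ over $t=0$ is the projectivization of a vector bundle on $\P^1_k$. Such a bundle is a direct sum of line bundles, so $X_0$ is toric. The construction commutes with replacing $A$ by $A_{(t)}$.

Let $L$ be the tautological class of $X$, and let $H$ be the pullback of $\OO_{\P^1}(1)$. Since $X_0$ is a principal prime divisor, linear equivalence on $X$ can be checked over $A[t^{-1}]$. Thus
\begin{equation}\label{eq:canonical}
-K_{X/A}\sim(n+2)L+2H.
\end{equation}
By Lemma \ref{lem:lattice} and \eqref{eq:gauss}, the module $H^0(X,dL+eH)$ consists of the polynomials $F\in A[t^{-1}][x,v,z_0,z_1]$ which are homogeneous of degree $d$ in $(v,z_0,z_1)$ and satisfy
\begin{equation}\label{eq:sections}
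\deg_xF\le e,\qquad F^\sharp\in A[x,v,z_0,w].
\end{equation}
The substitution $\sharp$ preserves the degree in $v$. Hence this module is graded by the degree in $(z_0,z_1)$. For $d,e\ge0$, let
\[
R_{d,e}\subset H^0\bigl(X,(d+e)L+eH\bigr)
\]
be the summand of degree $d$ in $v$ and degree $e$ in $(z_0,z_1)$. Put $\ell=z_1-xz_0$, so that $\ell^\sharp=tw$.

\begin{proposition}\label{prop:leading}
In the setting of Construction \ref{con:family}, the following statements hold.
\begin{enumerate}[(1)]
\item If $F\in R_{d,e}$, then $t^eF\in A[x,v,z_0,z_1]$, and there is a unique form $\rho(F)\in k[v]$ of degree $d$, possibly zero, such that
\[
t^eF\equiv\ell^e\rho(F)\pmod t.
\]
\item One has $\rho(F)\in k[v]^G$.
\item If $Q\in A[v]^G$ is homogeneous of degree $d$, then $t^{-e}\ell^eQ\in R_{d,e}$, and $\rho(t^{-e}\ell^eQ)$ is the reduction of $Q$ modulo $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
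Fix $i\in\{1,\dots,m\}$, and put $\lambda_i=\prod_{j\ne i}(c_i-c_j)^2$. This element is nonzero modulo $t$. For every $j$, the polynomial $a_j(c_i+ty)/t$ belongs to $A[y]$. Modulo $t$, it equals $\lambda_iy$ if $j=i$, and it vanishes if $j\ne i$. Therefore
\begin{equation}\label{eq:gi}
g_i(y):=g(c_i+ty)\in\GL_n(A[y]),\qquad g_i(y)\equiv u_i(\lambda_iy)\pmod t.
\end{equation}
Let $0\ne F\in R_{d,e}$, and put
\[
F_i(y,v,z_0,w)=F\bigl(c_i+ty,\ v,\ z_0,\ (c_i+ty)z_0+tw\bigr).
\]
By the definition of $\sharp$,
\begin{equation}\label{eq:compare}
F_i\bigl(y,g_i(y)v,z_0,w\bigr)=F^\sharp(c_i+ty,v,z_0,w).
\end{equation}
The right-hand side has coefficients in $A$ by \eqref{eq:sections}. Since $g_i(y)$ is invertible over $A[y]$, we get $F_i\in A[y,v,z_0,w]$.

Write $F=t^{-s}\Phi$, where $s\in\Z$ and $\Phi\in A[x,v,z_0,z_1]$ has nonzero reduction $\overline\Phi$ modulo $t$. The elements $x-c_i,v,z_0,\ell$ are also coordinates of this polynomial ring, so we may expand
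\[
\Phi=\sum_{\alpha,\beta\ge0}\Phi^{(i)}_{\alpha\beta}(v,z_0)\,(x-c_i)^\alpha\ell^\beta,
\qquad \Phi^{(i)}_{\alpha\beta}\in A[v,z_0].
\]
Then
\begin{equation}\label{eq:expand}
F_i=\sum_{\alpha,\beta}t^{\alpha+\beta-s}\,\Phi^{(i)}_{\alpha\beta}(v,z_0)\,y^\alpha w^\beta.
\end{equation}
Since $F_i$ has coefficients in $A$, the element $t$ divides $\Phi^{(i)}_{\alpha\beta}$ whenever $\alpha+\beta<s$.

If $s<e$, then (1) and (2) hold with $\rho(F)=0$. Assume that $s\ge e$. Write $\overline\Phi=\ell^b\Psi$ with $\ell\nmid\Psi$. Then $b\le e$, the polynomial $\Psi$ is homogeneous of degree $e-b$ in $(z_0,z_1)$, and $\deg_x\Psi\le e-b$. Hence
\[
\Psi(x,v,z_0,xz_0)=\sum_\alpha\overline{\Phi^{(i)}_{\alpha b}}\,(x-c_i)^\alpha
\]
is a nonzero polynomial of degree at most $2(e-b)$ in $x$. It is divisible by $(x-c_i)^{s-b}$ for each $i$, and the $c_i$ are distinct in $k$. It follows that
\[
m(s-b)\le2(e-b).
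\]
As $m\ge3$ and $s-b\ge e-b\ge0$, we obtain $s=b=e$. Then $\Psi$ depends only on $v$, and (1) holds with $\rho(F)=\Psi$.

Now compare the coefficients of $w^e$ in \eqref{eq:compare} modulo $t$. By \eqref{eq:expand} with $s=e$, the coefficient of $w^e$ in $F_i$ reduces to $\overline{\Phi^{(i)}_{0e}}=\rho(F)$. By \eqref{eq:gi}, the left-hand side of \eqref{eq:compare} therefore gives $\rho(F)(u_i(\lambda_iy)v)$. The right-hand side is independent of $y$ modulo $t$, because $F^\sharp$ has coefficients in $A$. Setting $y=0$, we find
\[
\rho(F)\bigl(u_i(\lambda_iy)v\bigr)=\rho(F)(v).
\]
Since $\lambda_i$ is nonzero in $k$ and $i$ was arbitrary, this proves (2).

For (3), the invariance of $Q$ gives $Q(g(x)v)=Q(v)$. Hence $(t^{-e}\ell^eQ)^\sharp=w^eQ$, and \eqref{eq:sections} holds. The value of $\rho$ is immediate from (1).
\end{proof}

\begin{proposition}\label{prop:quotient}
In the setting of Construction \ref{con:family}, suppose that $R(X,-K_{X/A})$ is a finitely generated $A$-algebra. Then there is a finitely generated $k$-subalgebra
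\[
R'\subset\bigl(k[v]^G\bigr)^{(n)}
\]
which contains the reduction modulo $t$ of every homogeneous element of $A[v]^G$ whose degree is divisible by $n$.
\end{proposition}

\begin{proof}
Give weight $j-2l$ to a section of $-lK_{X/A}$ of degree $j$ in $(z_0,z_1)$. This defines a $\Z$-grading of the anticanonical ring. By \eqref{eq:canonical}, its part of weight zero is $\bigoplus_{l\ge0}R_{nl,2l}$. This algebra is finitely generated by Lemma \ref{lem:graded}(1). The congruence defining $\rho$ is $A$-linear and multiplicative. By Proposition \ref{prop:leading}(2), we therefore obtain a homomorphism of $A$-algebras
\[
\rho\colon\bigoplus_{l\ge0}R_{nl,2l}\longrightarrow\bigl(k[v]^G\bigr)^{(n)}.
\]
Its image $R'$ has the required property by Proposition \ref{prop:leading}(3).
\end{proof}

\subsection{The counterexamples}

\subsubsection{Mixed characteristic}

\begin{proposition}\label{prop:integers}
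For every sufficiently large prime $p$, there is a smooth projective scheme $X$ over $\Z$ with the following properties. It is isomorphic to $\P^1\times\P^{19}$ over $\Z[1/p]$, its fiber over $\F_p$ is toric, and $R(X,-K_{X/\Z})$ is not a finitely generated ring.
\end{proposition}

\begin{proof}
Choose a good pencil over $\Q$, and represent its base points by $P_1,\dots,P_9\in\Z^3$. Choose a basis of the lattice of relations among the $P_i$. As in Subsection \ref{subsec:nagata}, it defines homomorphisms $u_1,\dots,u_6\colon\Ga\to\GL_{18}$ over $\Z$. Let $p\ge7$ be a prime such that the pencil is good modulo $p$, its base points are represented by the reductions of the $P_i$, and the chosen relations reduce to a basis of the relations modulo $p$. This excludes only finitely many primes. Apply Construction \ref{con:family} with $A=\Z$, $t=p$ and $c_i=i$.

Let $Y_\Q$ and $Y_p$ be the blow-ups of the plane at the base points over $\Q$ and over $\F_p$. Let $C\subset Y_p$ be a $(-1)$-curve. The corresponding divisor class on $Y_\Q$ has Euler characteristic one. Its $H^2$ vanishes by Serre duality, since $C\cdot h\ge0$. Hence this class is effective. Lemma \ref{lem:nagata}(1) gives a nonzero invariant $Q\in\Q[v]^G$ of the same multidegree as $s_C$. We scale $Q$ to have coprime integer coefficients. Its reduction modulo $p$ is then a nonzero invariant of that multidegree, so it is proportional to $s_C$.

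If the anticanonical ring were finitely generated, the algebra $R'$ of Proposition \ref{prop:quotient} would contain $s_C^{18}$ for every $C$. This contradicts Lemma \ref{lem:nagata}(2).
\end{proof}

\subsubsection{Families of surfaces}
A smooth family of rational curves over a smooth complex curve is a $\P^1$-bundle, and hence a Mori dream morphism. The next example therefore has the smallest possible relative dimension. The computation of its Cox ring is an instance of the principle of Hausen--S\"u\ss\ for varieties with a torus action \cite{HS}.

\begin{proposition}\label{prop:surfaces}
There is a smooth projective morphism $f\colon X\to\A^1_\C$, all of whose fibers are toric surfaces of Picard number eight, which is not a Mori dream morphism over any neighborhood of $0$.
\end{proposition}

\begin{proof}
Let $S$ be the complete toric surface whose rays are generated by $(1,0)$, $(0,1)$ and the negatives of
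\[
(1,0),\ (1,1),\ (1,2),\ (1,3),\ (2,7),\ (1,4),\ (0,1).
\]
Consecutive generators form bases of $\Z^2$, so $S$ is smooth of Picard number seven. The positive quadrant defines an open subset $\A^2\subset S$. Each of the characters $(-1,0)$ and $(0,-1)$ has value $-1$ on one generator and is nonnegative on all the others. They are thus Demazure roots, and the translations of $\A^2$ extend to automorphisms of $S$.

Put $r=(8,15)$. Since $r=(1,1)+7(1,2)$, the vector $-r$ lies in the interior of a maximal cone. Hence $t\mapsto(t^{-8},t^{-15})$ extends to a morphism $\sigma\colon\A^1\to S$ such that $\sigma(0)$ is a torus-fixed point. Let $X$ be the blow-up of $S\times\A^1$ along the graph of $\sigma$, with exceptional divisor $E$. Then $f\colon X\to\A^1$ is smooth and projective, and $X_t$ is the blow-up of $S$ at $\sigma(t)$. In particular, $X_0$ is toric. Over $\Gm$, translation by $-\sigma(t)$ identifies $X$ with the trivial family whose fiber is the blow-up of $S$ at the origin of $\A^2$. This surface is toric as well.

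Let $S'$ be obtained from $S$ by adding the ray generated by $r$, and let $D_r$ be the new invariant divisor. Let $Z$ be the blow-up of $S'$ at the identity of the torus, with exceptional curve $E'$. For an invariant divisor $D$ on $S$, let $P_D$ be its polygon and let $D'$ be its strict transform on $Z$. For $\mu\in\Z$, the space $H^0(X,D-\mu E)$ consists of the linear combinations of monomials
\[
\chi^\nu t^j,\qquad \nu\in P_D\cap\Z^2,\quad j\ge0,
\]
which have multiplicity at least $\mu$ at the generic point of the graph of $\sigma$. Put $\widetilde\chi^\nu=\chi^\nu t^{\langle\nu,r\rangle}$. In these coordinates, the graph over $\Gm$ is $\{1\}\times\Gm$. Moreover, $\chi^\nu t^j=\widetilde\chi^\nu t^{a}$ with $a=j-\langle\nu,r\rangle$, and the condition $j\ge0$ becomes $\langle\nu,r\rangle\ge-a$. Therefore
\[
H^0(X,D-\mu E)=\bigoplus_{a\in\Z}H^0(Z,D'+aD_r-\mu E')\,t^a.
\]
Let $D$ run through a group of invariant divisors mapping isomorphically onto $\Pic(S)$. Then the divisors $D'+aD_r-\mu E'$ represent each element of $\Cl(Z)$ exactly once. We obtain an isomorphism $\Cox(X)\simeq\Cox(Z)$.

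The vectors $(-1,0)$, $(-2,-7)$ and $r$ generate $\Z^2$, and
\[
26\,(-1,0)+15\,(-2,-7)+7\,(8,15)=0.
\]
Thus $Z$ maps birationally onto the blow-up of $\P(7,15,26)$ at the identity of the torus. That blow-up is not a Mori dream space in characteristic zero \cite{GK}. A normal $\Q$-factorial projective image of a Mori dream space is a Mori dream space \cite[Theorem 1.1]{Okawa}. Hence $\Cox(Z)$ is not finitely generated over $\C$, and $\Cox(X)$ is not finitely generated over $\C[t]$.

The algebra $\Cox(X)$ becomes finitely generated over $\Gm$, where the family is trivial with toric fiber. Finite generation is local on the base, so it fails over every neighborhood of $0$. A Mori dream morphism has a finitely generated Cox sheaf \cite[Theorem 1.1]{Ohta}, and the proposition follows.
\end{proof}

\subsubsection{Smooth limits}

\begin{proposition}\label{prop:limit}
Let $k$ be an algebraically closed field. For some $N$, there is a smooth projective morphism $\mathcal Z\to\A^1_k$ such that $Z_s\simeq\P^1\times\P^1\times\P^N$ for every $s\ne0$, whereas $Z_0$ is not a Mori dream space.
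\end{proposition}

\begin{proof}
Apply Construction \ref{con:family} with $A=k[t]$, with six distinct elements $c_i\in k$, and with six subgroups generating Nagata's group. Every invariant over $k$ is also an invariant over $A$. By Proposition \ref{prop:quotient} and Lemma \ref{lem:nagata}(2), the ring $R(X,-K_X)$ is not finitely generated.

The bundle $\EE$ is trivial over $\P^1\times\Gm$, so it extends to a vector bundle $\overline\EE$ on $B=\P^1\times\P^1$. Put $\overline X=\Proj\Sym\overline\EE$, so that $X$ is the complement of the fiber $\overline X_\infty$ over $t=\infty$. The ring $R(X,-K_X)$ is a quotient of
\[
\bigoplus_{l,j\ge0}H^0\bigl(\overline X,-lK_{\overline X}+j\overline X_\infty\bigr).
\]
If $\Cox(\overline X)$ were finitely generated, this ring would be finitely generated by Gordan's lemma. Hence $\Cox(\overline X)$ is not finitely generated.

After twisting by a line bundle, we may assume that $\overline\EE$ is globally generated. Choose an exact sequence of vector bundles
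\[
0\longrightarrow\mathcal K\longrightarrow\OO_B^{\oplus(N+1)}\longrightarrow\overline\EE\longrightarrow0.
\]
Multiplying its extension class by the coordinate $s$ of $\A^1$ gives a vector bundle on $B\times\A^1$. Its restriction to $B\times\{s\}$ is trivial for $s\ne0$, and is $\mathcal K\oplus\overline\EE$ for $s=0$. Let $\mathcal Z$ be its projectivization. Then
\[
\Cox(Z_0)=\bigoplus_{i,j\ge0}\ \bigoplus_{a,b\in\Z}H^0\bigl(B,\Sym^i\mathcal K\otimes\Sym^j\overline\EE\otimes\OO(a,b)\bigr).
\]
The quotient of this ring by the ideal of summands with $i>0$ is $\Cox(\overline X)$. Thus $\Cox(Z_0)$ is not finitely generated, and $Z_0$ is not a Mori dream space by \cite[Proposition 2.9]{HK}; see \cite{Okawa} for arbitrary characteristic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose homomorphisms $u_1,\dots,u_m\colon\Ga\to\GL_n$ whose images generate $G$. Adding trivial homomorphisms, we may assume that $m\ge3$. Choose distinct elements $c_1,\dots,c_m\in k$, and let $f\colon X\to\A^1$ be given by Construction \ref{con:family} with $A=k[t]$. Assertion (1) was observed after the construction.

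Assume that $k[v]^G$ is not finitely generated, and put $A_0=k[t]_{(t)}$. We claim that $R(X,-K_X)\otimes_AA_0$ is not finitely generated over $A_0$. Otherwise, Proposition \ref{prop:quotient} applies over $A_0$. Since $k[v]^G\subset A_0[v]^G$, it shows that $(k[v]^G)^{(n)}$ is finitely generated. By Lemma \ref{lem:graded}(2), so is $k[v]^G$, a contradiction.

Let $\tau\colon T\to\A^1$ be a dominant morphism from a smooth connected curve, and let $o\in T$ satisfy $\tau(o)=0$. This includes the case of an open neighborhood of $0$. Write $f_T\colon X_T\to T$ for the base change. By flat base change, the stalk at $o$ of the relative anticanonical algebra of $f_T$ is $R(X,-K_X)\otimes_A\OO_{T,o}$. The homomorphism $A_0\to\OO_{T,o}$ is faithfully flat, and finite generation descends along faithfully flat homomorphisms. By the claim, this stalk is not finitely generated.

It remains to check that $-K_{X_T/T}$ is $f_T$-movable. It is relatively very ample away from $\tau^{-1}(0)$. At a point of $\tau^{-1}(0)$, take a nonzero section on the generic fiber. The special fiber is a prime divisor cut out by a uniformizer. After multiplication by a suitable power of this uniformizer, the section is regular near the special fiber and does not vanish identically on it. Thus the relative base locus contains no divisor. Lemma \ref{lem:movable} now shows that $f_T$ is not a Mori dream morphism, which proves (2).

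The last assertion follows from Lemma \ref{lem:nagata}, applied to a good pencil over $k$.
\end{proof}

\begin{remark}
The morphisms of Theorem \ref{thm:main} satisfy conditions (1)--(3) of Definition \ref{def:mdm}. Indeed, $X$ is smooth and $\Pic(X)=\Z L\oplus\Z H$. Let $-a\le0$ be the least degree of a line bundle summand of $\EE|_{t=0}$. Then $\EE(a)$ is globally generated over $\A^1$ by cohomology and base change, and the semiample classes $H$ and $L+aH$ generate the relative nef cone. So only condition (4) fails. Over $\C$, the morphisms in Theorem \ref{thm:main}(2) and Proposition \ref{prop:surfaces} are not of Fano type over any neighborhood of $0$, by the finite generation results of \cite{BCHM}.
\end{remark}

\end{document}
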